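\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\mathrm{sign}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\remark}{\noindent \textbf{Remark. }}
\newcommand{\remarks}{\noindent \textbf{Remarks. }}
\newcommand{\proof}{\noindent \textbf{Proof. }}

\begin{document}

\title{A short proof of the recurrence classification for random walk
in a perturbed random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criteria of Menshikov and Wade
for ergodicity, null recurrence and transience of the random walk on
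$\Z^+=\{0,1,2,\ldots\}$ whose random environment is a vanishing perturbation
of Sinai's regime. The proof covers every order of their iterated-logarithm
scale, and also the boundary case. It uses one family of exponential
martingales, and no form of the law of the iterated logarithm is assumed.
\end{abstract}

\section{Introduction}

The nearest-neighbour random walk on $\Z^+$ in an i.i.d.~random environment is
null-recurrent when the log-odds of a step have mean zero. This goes back to
Solomon \cite{solomon}, and the situation is known as Sinai's regime
\cite{sinai}. Menshikov and Wade \cite{mw} determined how large a vanishing
perturbation of such an environment must be to destroy null recurrence. At
distance $n$ from the origin the threshold is of order
$n^{-1/2}(\log\log n)^{1/2}$, and their main result (\cite{mw}, Theorem 7)
locates it to every order of iterated logarithms. In this paper we give a
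simpler proof of that result.

The proof in \cite{mw}, which is the only one known to us, splits the potential
of the walk into an i.i.d.~sum, a weighted sum and a remainder. The weighted sum
is estimated case by case, and the comparison of the two sums rests on Feller's
refinement \cite{feller} of the law of the iterated logarithm. That refinement,
a form of the Kolmogorov--Erd\H{o}s integral test \cite{erdos}, is itself a
difficult theorem.

We need neither the splitting nor Feller's theorem. The potential has
independent increments, so it has exponential martingales $L_n(\theta)$, and one
Taylor expansion describes them all. We integrate over $\theta$ against a measure
built from the proposed threshold. Above the threshold the measure is finite, and
the maximal inequality shows that the potential escapes to infinity. Below it the
measure is infinite, and we integrate the identity
\[
 \bbP[\tau=\infty]=\bbE[L_\tau(\theta)-1;\,\tau<\infty],
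\]
where $\tau$ is a first passage time of the potential. The right-hand side has a
finite integral from above, while the left-hand side does not depend on $\theta$,
and so must vanish. Thus there are no blocks, tail estimates, Borel--Cantelli
lemmas or zero--one laws. The only facts about martingales that we use are the
maximal inequality and optional stopping.

Mixing exponential martingales is an idea of Ville \cite{ville} and of Robbins
and Siegmund \cite{rs}, and our treatment of the finite case (Lemma
\ref{upper}) is an adaptation of their method. The closest work is that of Sasai,
Miyabe and Takemura \cite{smt}, who prove both halves of the integral test for
martingales by mixtures. The weight in Lemma \ref{upper} is essentially theirs;
their divergence half is a much longer construction over cycles of stopping
times. Balsubramani \cite{bal1} obtains lower bounds, with non-sharp constants,
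from mixtures and optional stopping, and in \cite{bal2} interprets the integral
test as finiteness of a mixing measure. The identity above is a rearrangement of
Wald's \cite{wald}. Integrating Wald's identity over its parameter goes back at
least to Shepp \cite{shepp}, and subtracting $1$ so as to integrate against an
infinite measure is a device used for autoregressive sequences by Novikov and
Kordzakhia \cite{nk}. We have not seen it used, as in Lemma \ref{lower}, to reach
the sharp iterated-logarithm threshold.

We now describe the model. Fix $\eps\in(0,1/2)$ and a function
$\chi:[0,\infty)\to[0,\infty)$ with $\chi(x)\to0$ as $x\to\infty$. Under a
probability measure $\bbP$, with expectation $\bbE$, let $(\xi_n,Y_n)$,
$n\in\N=\{1,2,\ldots\}$, be i.i.d.~random vectors in $[\eps,1-\eps]\times[-1,1]$.
The two coordinates may be dependent. (This is the form in which the independence
hypothesis is used in \cite{mw}, and stated in the sequel \cite{mw2}.) Let $p_n$
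be the point of $[\eps/2,1-\eps/2]$ nearest to
\[
 \xi_n+Y_n\chi(n),
\]
and let $q_n:=1-p_n$. Given the \emph{environment} $\omega=(p_n;n\in\N)$, the
Markov chain $(\eta_t(\omega);t\in\Z^+)$ jumps from $n\geq1$ to $n-1$ with
probability $p_n$ and to $n+1$ with probability $q_n$. From $0$ it moves to $1$
with probability $q_0:=1/2$, and otherwise stays put. \emph{Ergodic} means
positive recurrent, and `a.e.~$\omega$' refers to $\bbP$. Set
\[
 \zeta_n:=\log\frac{\xi_n}{1-\xi_n},\qquad
 \sigma^2:=\Var[\zeta_1],\qquad
 \lambda:=\bbE\left[\frac{Y_1}{\xi_1(1-\xi_1)}\right].
\]

Section \ref{results} states the theorem of Menshikov and Wade (Theorem
\ref{main}) and an integral test that contains it (Theorem \ref{test}). Both are
proved in Section \ref{proofs}.

\section{Main results}
\label{results}

Write $\log_j$ for the $j$-fold iterated logarithm. Put $\alpha_3:=3$, and
$\alpha_j:=2$ for $j\neq3$. For $k\in\N$, real $d$ and large $x$, let
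\[
 \varphi_k(x;d):=\Bigg(\sum_{j=2}^{k+1}\alpha_j\log_jx+d\log_{k+1}x\Bigg)^{1/2},
\]
whenever the quantity in brackets is nonnegative.

\begin{definition}
Let $\lambda\neq0$ and $k\in\N$. The function $\chi$ is $k$-\emph{supercritical}
if, for some $c>0$ and all large $n$,
\[
 \chi(n)\geq\frac{\sigma}{2|\lambda|}n^{-1/2}\varphi_k(n;c).
\]
It is $k$-\emph{subcritical} if, for some $c>0$ and all large $n$,
\[
 \chi(n)\leq\frac{\sigma}{2|\lambda|}n^{-1/2}\varphi_k(n;-c).
\]
\end{definition}

The following is Theorem 7 of \cite{mw}. The further hypothesis
$\bbP[Y_1=0]<1$ made there is implied by $\lambda\neq0$.

\begin{theorem}
\label{main}
Let $\bbE[\zeta_1]=0$, $\sigma^2>0$, $\lambda\neq0$ and $k\in\N$. Then for
a.e.~$\omega$ the chain $\eta_t(\omega)$ is
\begin{itemize}
\item[(i)] ergodic, if $\chi$ is $k$-supercritical and $\lambda>0$;
\item[(ii)] null-recurrent, if $\chi$ is $k$-subcritical;
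\item[(iii)] transient, if $\chi$ is $k$-supercritical and $\lambda<0$.
\end{itemize}
\end{theorem}

The particular form of $\varphi_k$ plays no part in the argument, so we prove a
more general statement.

\begin{theorem}
\label{test}
Let $\bbE[\zeta_1]=0$, $\sigma^2>0$ and $\lambda\neq0$. Let
$\varphi:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\varphi(x)=O(\log x)$
as $x\to\infty$, and set
\[
 a_n:=\frac{|\lambda|}{\sigma}\chi(n),\qquad
 b_n:=\frac{\varphi(n)}{2\sqrt n},\qquad
 I(\varphi):=\int_1^\infty\varphi(x)e^{-\varphi(x)^2/2}\,\frac{\ud x}{x}.
\]
\begin{itemize}
\item[(a)] Suppose that $I(\varphi)<\infty$ and $a_n\geq b_n$ for all large $n$.
Then, for a.e.~$\omega$, $\eta_t(\omega)$ is ergodic if $\lambda>0$ and transient
if $\lambda<0$.
\item[(b)] Suppose that $I(\varphi)=\infty$ and $a_n\leq b_n$ for all large $n$.
Then, for a.e.~$\omega$, $\eta_t(\omega)$ is null-recurrent.
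\end{itemize}
\end{theorem}

\remarks We shall see that part (b) gives Theorem \ref{main}(ii) even with $c=0$.
With this addition, the case $k=1$ is Theorem 6 of \cite{mw}.

For $k\geq2$ and fixed $d,d'$, the difference $\varphi_k(n;d)-\varphi_k(n;d')$
tends to zero. Errors in the accumulated drift must therefore be kept well below
$n^{1/2}$; in particular, the bound $O(n^{1/2})$ in Lemma 4 of \cite{mw} needs
sharpening for these $k$. Our errors will be at most $n^{1/3}$.

\section{Proofs of main results}
\label{proofs}

We assume the common hypotheses of Theorem \ref{test} until it is proved. Define
the \emph{potential} by $V_0:=0$ and $V_n:=\sum_{i=1}^n\log(p_i/q_i)$. We begin
with the classical criterion for birth-and-death chains.

\begin{lemma}
\label{bd}
The chain $\eta_t(\omega)$ is recurrent if and only if $\sum_ne^{V_n}=\infty$,
and ergodic if and only if $\sum_ne^{-V_n}<\infty$.
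\end{lemma}

\proof Since $q_ne^{V_n}=p_ne^{V_{n-1}}$, the function
$f(n):=\sum_{0\leq j<n}e^{V_j}$ is harmonic on $\N$. Hence the chain started at
$1$ hits $N$ before $0$ with probability $1/f(N)$, which gives the first claim.
For the second, let $\mu_0:=2$ and $\mu_n:=e^{-V_{n-1}}+e^{-V_n}$ for $n \geq 1$.
Then $\mu_nq_n=e^{-V_n}=\mu_{n+1}p_{n+1}$, so $\mu$ is an invariant measure. The
chain is irreducible, so it is ergodic exactly when $\mu$ has finite mass.
$\square$ \\

Fix a sign $s\in\{-1,1\}$. For $\theta\in(0,1]$ define
\[
 U_n:=\frac{s\,\sign(\lambda)}{\sigma}V_n,\qquad
 K_n(\theta):=\log\bbE[e^{\theta U_n}],\qquad
 L_n(\theta):=e^{\theta U_n-K_n(\theta)}.
\]
The increments $X_i:=U_i-U_{i-1}$ are independent, so $L_n(\theta)$ is a positive
martingale with $L_0(\theta)=1$. The next lemma contains all that we need to know
about the environment.

\begin{lemma}
\label{taylor}
There is a constant $C\geq1$ such that $|X_i|\leq C$ for all $i$ and, for all $n$
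and all $\theta\in(0,1]$,
\begin{equation}
\label{cumulant}
 \Bigg|K_n(\theta)-s\theta\sum_{i=1}^na_i-\frac{n\theta^2}{2}\Bigg|
 \leq C\theta\sum_{i=1}^na_i^2+Cn\theta^3.
\end{equation}
\end{lemma}

\proof The $X_i$ are uniformly bounded because $p_i\in[\eps/2,1-\eps/2]$. With
non-random implied constants, independent of $i$, we have
\[
 \log\frac{p_i}{q_i}=\zeta_i+\frac{Y_i}{\xi_i(1-\xi_i)}\chi(i)+O(\chi(i)^2).
\]
This is Taylor's theorem when $\chi(i)<\eps/2$, and is trivial otherwise. Since
$(a_i)$ is bounded, it follows that $\bbE[X_i]=sa_i+O(a_i^2)$ and
$\Var[X_i]=1+O(a_i)$. The third derivative of
$\theta\mapsto\log\bbE[e^{\theta X_i}]$ is the third central moment of $X_i$ under
a tilted law, and so is uniformly bounded. Therefore
\[
 \log\bbE[e^{\theta X_i}]
 =s\theta a_i+\tfrac12\theta^2+O(\theta a_i^2+\theta^2a_i+\theta^3).
\]
Now use $2\theta^2a_i\leq\theta a_i^2+\theta^3$ and sum over $i$. $\square$ \\

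From now on $C$ is this constant. We put $w(x):=\varphi(x)e^{-\varphi(x)^2/2}$.
As $\varphi\geq1$ is nondecreasing, $w$ is nonincreasing and at most $1$. Note
also that $\sum_{i\leq n}b_i^2=O((\log n)^3)$. In the next two proofs, `large $n$'
means larger than a non-random constant that does not depend on $\theta$.

\begin{lemma}
\label{upper}
Under the hypotheses of Theorem \ref{test}(a), and with $s=-1$, almost surely
$U_n<-n^{1/3}$ for all but finitely many $n$.
\end{lemma}

\proof Write $h:=\varphi(\sqrt n)$. For large $i$ we have
$b_i\leq a_i\leq1/(2C)$, and so $a_i-Ca_i^2\geq b_i-Cb_i^2$. Moreover
\[
 \sum_{i=1}^nb_i\geq h\sum_{\sqrt n\leq i\leq n}\frac1{2\sqrt i}
 \geq h(\sqrt n-n^{1/4}-1).
\]
Hence, by (\ref{cumulant}), for large $n$,
\begin{equation}
\label{Kupper}
 -K_n(\theta)\geq\theta(h\sqrt n-n^{1/3})-\tfrac12n\theta^2-Cn\theta^3.
\end{equation}
Fix $\delta\in(0,1)$ and consider the positive martingale
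\[
 M_n:=\int_0^\delta L_n(\theta)\,w(1/\theta)\,\frac{\ud\theta}{\theta},
 \qquad M_0=\int_{1/\delta}^\infty w(x)\,\frac{\ud x}{x}<\infty.
\]
Suppose that $n$ is large and $U_n\geq-n^{1/3}$. Take $\theta=u/\sqrt n$ with
$u\in[h,h+1]$. Since $h=O(\log n)$, we have $\theta<\delta$, and
(\ref{Kupper}) gives
\[
 \log L_n(\theta)\geq uh-\tfrac12u^2-2un^{-1/6}-Cu^3n^{-1/2}\geq\tfrac12h^2-1.
\]
Also $w(1/\theta)\geq w(\sqrt n)=he^{-h^2/2}$. These values of $\theta$ alone show
that
\[
 M_n\geq\frac he\int_h^{h+1}\frac{\ud u}{u}\geq\frac1{2e}.
\]
By the maximal inequality for positive martingales,
\[
 \bbP[U_n\geq-n^{1/3}\text{ infinitely often}]
 \leq\bbP\Big[\sup_nM_n\geq\frac1{2e}\Big]\leq2eM_0.
\]
The right-hand side tends to $0$ as $\delta\to0$. $\square$

\begin{lemma}
\label{lower}
Under the hypotheses of Theorem \ref{test}(b), and with either sign $s$, almost
surely $\sup_nU_n=\infty$.
\end{lemma}

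\proof Fix $A\in\N$ and let $\tau:=\inf\{n:U_n>A\}$. It is enough to show that
$\bbP[\tau=\infty]=0$. Let $\delta:=1/(4C)$, let $\theta\in(0,\delta)$, and put
$g_n(\theta):=\theta(A+C)-K_n(\theta)$, so that
\begin{equation}
\label{dom}
 L_n(\theta)\leq e^{g_n(\theta)}\quad\text{on }\{\tau\geq n\}.
\end{equation}
This time write $h:=\varphi(n)$, and again $u:=\theta\sqrt n$. We have
$\sum_{i\leq n}a_i\leq h\sqrt n+O(1)$ and $\sum_{i\leq n}a_i^2=O((\log n)^3)$.
Hence, by (\ref{cumulant}) and $C\theta\leq1/4$, for large $n$,
\begin{equation}
\label{gbound}
 g_n(\theta)\leq u(h+n^{-1/6})-\tfrac12u^2+C\theta u^2\leq u(2h-u/4).
\end{equation}
In particular $g_n(\theta)\to-\infty$ for each fixed $\theta$. By (\ref{dom}), the
stopped martingale $L_{n\wedge\tau}(\theta)$ is then bounded, and tends to $0$ on
$\{\tau=\infty\}$. So $\bbE[L_\tau(\theta);\tau<\infty]=1$. Subtracting
$\bbP[\tau<\infty]$ from both sides, we obtain
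\begin{equation}
\label{key}
 \bbP[\tau=\infty]=\bbE[L_\tau(\theta)-1;\,\tau<\infty]
 \leq\sum_{n\geq1}\bbP[\tau=n]\,\big(e^{g_n(\theta)}-1\big)^+.
\end{equation}
We integrate (\ref{key}) against the measure
$\nu(\ud\theta):=w(\theta^{-3})\,\ud\theta/\theta$ on $(0,\delta)$, whose mass is
$\frac13\int_{\delta^{-3}}^\infty w(x)\,\ud x/x=\infty$. The conclusion
$\bbP[\tau=\infty]=0$ follows provided that the numbers
\[
 J_n:=\int_0^\delta\big(e^{g_n(\theta)}-1\big)^+\,\nu(\ud\theta)
\]
are bounded. Each one is finite, because $g_n(\theta)\leq\theta(A+C+nC)$, so we
need only consider large $n$.

By (\ref{gbound}), the integrand vanishes unless $u<8h$. For such $u$ and large
$n$ we have $\theta^{-3}\geq n$, whence $w(\theta^{-3})\leq he^{-h^2/2}$. Also
$C\theta u^2\leq64Ch^2n^{-1/2}u$ and $h=O(\log n)$, so (\ref{gbound}) gives
$g_n(\theta)\leq uH-u^2/2$ with $H:=h+1/h$. Thus
\[
 J_n\leq he^{-h^2/2}\int_0^\infty\big(e^{uH-u^2/2}-1\big)^+\,\frac{\ud u}{u}.
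\]
For $u\leq H/2$, the inequality $e^y-1\leq ye^y$ shows that the last integrand
(including the factor $1/u$) is at most $He^{3H^2/8}$. For $u>H/2$ it is at most
$(2/H)e^{H^2/2}e^{-(u-H)^2/2}$. The integral is therefore at most
\[
 \frac{H^2}{2}e^{3H^2/8}+\frac{2\sqrt{2\pi}}{H}e^{H^2/2}
 \leq\frac{C_0}{H}e^{H^2/2},
\]
for an absolute constant $C_0$. Since $H\geq h$ and $H^2\leq h^2+3$, we get
$J_n\leq C_0e^{3/2}$. $\square$ \\

\noindent\textbf{Proof of Theorem \ref{test}.} In case (a), Lemma \ref{upper}
shows that almost surely $\sign(\lambda)V_n>\sigma n^{1/3}$ for all but finitely
many $n$. Thus $\sum_ne^{-V_n}<\infty$ if $\lambda>0$, and $\sum_ne^{V_n}<\infty$
if $\lambda<0$. In case (b), Lemma \ref{lower} shows that almost surely $V_n$ is
unbounded both above and below, so both series diverge. In each case Lemma
\ref{bd} gives the result. $\square$ \\

\noindent\textbf{Proof of Theorem \ref{main}.} For $d\geq0$ take
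$\varphi(x):=\varphi_k(\max\{x,x_0\};d)$, with $x_0$ so large that $\varphi$ is
well defined, nondecreasing and at least $1$. As $x\to\infty$, $\varphi(x)$ is of
order $(\log_2x)^{1/2}$, and so $w(x)$ is of order
\[
 \frac{(\log_2x)^{1/2}}{(\log x)^{1+d/2}}\quad(k=1),\qquad\quad
 \frac{1}{(\log_kx)^{d/2}\prod_{j=1}^k\log_jx}\quad(k\geq2).
\]
Hence $I(\varphi)<\infty$ if $d>0$, and $I(\varphi)=\infty$ if $d=0$. Parts (i)
and (iii) follow from Theorem \ref{test}(a) with $d=c$. Since
$\varphi_k(n;-c)\leq\varphi_k(n;0)$ for large $n$, part (ii) follows from Theorem
\ref{test}(b) with $d=0$. $\square$

\end{document}
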